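# Real-time Information, Quantum Memory and the Logarithm Laws of Quantum Feedback Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capability of feedback can be measured by the error that accumulates while uncertainty is being removed. We determine this error for a $d$-level quantum system that must be held at a pure target state for $T$ sampling periods under an unknown Hamiltonian. The minimax cumulative infidelity is linear in $T$ for non-selective control. It is asymptotic to $(d-1)\ln T$ for measurement-based feedback control (MFC), and to $\frac{d-1}{4}\ln T$ for coherent feedback control (CFC) with a persistent quantum memory. The lower bounds cover all protocols of each type, including adaptive weak measurements, and hold for arbitrarily small open sets of Hamiltonians. Real-time information therefore reduces the cost of uncertainty from linear to logarithmic, and quantum memory reduces it by a further factor of exactly four.

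## I. Introduction

A regulator that does not know its plant has to learn while it regulates. For classical minimum-variance regulation, the price of learning obeys a logarithm law: the excess cost over $T$ steps grows as an explicit constant times $\ln T$ [1], [2].

Quantum systems admit two kinds of feedback. In MFC the controller processes a classical measurement record [3]. In CFC the controller is itself a quantum system [4]. Qi, Dong, Chen, Liu and Xi [5] compared the two in the presence of uncertainty. They identified CFC with non-selective MFC. They then showed by examples that real-time information lets MFC prepare states that such controllers cannot, in particular when a coupling constant is unknown. Their comparison is qualitative, and their identification assumes that the auxiliary system is discarded after every step.

Other comparisons concern bounded interaction strength [6], linear systems [7] and collision models [8]. Santos and Nimmrichter [9] recently proved advantages of CFC over all classical feedback for the Fisher information in noisy sensing. These works do not give the cost of regulating an unknown plant.

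That cost, called the regret, has been studied for classical controllers. For learning a pure state by projective tests, Lumbreras *et al.* proved a logarithmic lower bound and polylogarithmic upper bounds [10], [11]. The closest work is by Yuan and Shi [12]. They consider one unknown phase, with the plant prepared afresh in every round. Without decoherence they obtain regret $\Theta(\ln T)$, with upper and lower constants that differ by a factor of at least four.

In this paper the whole Hamiltonian of the plant is uncertain, and the plant may stay coherent between rounds. We find the exact leading constant of the regret for both MFC and CFC. For the controllers of [5], this turns the advantage of MFC into a theorem about all protocols in every dimension, with a sharp rate. It also shows that the ranking is reversed once the coherent controller keeps its memory.

Several tools have earlier sources. The lower bounds differentiate a circuit with respect to its unknown gate, as in [13]. They also use the integration by parts behind the van Trees inequality [14]. The idea that information grows at most exponentially in the regret appears in [12]. The coherent protocol is specified by Gram matrices, as in quantum query complexity [15], [16]. These are decomposed by Young diagrams, which were used for a related lower bound in [17].

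Section II illustrates the factor of four by an example. Section III defines the protocols and states the main theorem. Sections IV and V prove it for MFC and for CFC, and Section VI concludes.

## II. Advantage of Returning the Error to the Loop

**Example 1.** Consider
$$e_t=ke_{t-1}+t^{-1/2},\qquad e_0=0,\qquad |k|<1 .$$
Think of $e_t$ as the amplitude with which a plant misses its target. The term $t^{-1/2}$ represents the imperfect knowledge left after $t$ rounds. Since $\sqrt t\,e_t\to1/(1-k)$, we have $\sum_{t\le T}e_t^2\sim(1-k)^{-2}\ln T$.

Removing the error in every round ($k=0$) costs $\ln T$. Returning it with reversed sign ($k\downarrow-1$) costs $\frac14\ln T$.

The error, however, is also the signal from which the controller learns. We will see that a measuring controller gains nothing, to leading order, by returning it, whereas a coherent controller can return it and still learn. The example is only a guide and is not used in the proofs.

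## III. Quantum CFC and Quantum MFC under Uncertainty

### A. Control model

The plant has state space $\mathbb C^d$, with basis $|0\rangle,\dots,|n\rangle$ and $n=d-1\ge1$. The target is $|0\rangle$. Put $E_{ab}=|a\rangle\langle b|$ and $Q=I-E_{00}$.

In each round the controller acts, and then the plant evolves by $U=e^{-iH}$. The matrix $U$ is fixed and unknown. It lies in a known set $\mathcal U\subseteq\mathrm U(d)$ with nonempty interior. Any ball of Hamiltonians, however small, gives such a set.

Let $\rho_t$ be the state of the plant just after the $t$-th evolution, averaged over all measurement outcomes. The loss of round $t$ and the total loss are
$$\ell_t(U)=\mathrm{Tr}(Q\rho_t),\qquad L(U)=\sum_{t=1}^T\ell_t(U).$$
A controller that knows $U$ has zero loss. The first operation may reset the plant, so we take the initial state to be $|0\rangle$.

### B. Three classes of protocols

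All operations are independent of $U$ and may depend on $T$.

* **Non-selective control (N).** In round $t$ a channel $\mathcal E_t$ acts on the plant. This is the class that [5] identifies with CFC.
* **Quantum MFC (M).** In each round an arbitrary instrument with finitely many outcomes acts on the plant. It is chosen as a function of all earlier outcomes. This includes weak measurements, conditional unitaries and resets.
* **Quantum CFC (C).** In each round an arbitrary channel acts jointly on the plant and a finite-dimensional quantum memory, which is kept between rounds.

A memory can store a measurement record, so $\mathrm N\subseteq\mathrm M\subseteq\mathrm C$. For each class $\mathrm X$, the minimax regret is
$$R_{\mathrm X}(T)=\inf_{\text{protocols in }\mathrm X}\ \sup_{U\in\mathcal U}L(U).$$

**Theorem 1.** For every $d\ge2$ and every $\mathcal U$ with nonempty interior, $R_{\mathrm N}(T)=\Theta(T)$, and
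$$\lim_{T\to\infty}\frac{R_{\mathrm M}(T)}{\ln T}=d-1,\qquad \lim_{T\to\infty}\frac{R_{\mathrm C}(T)}{\ln T}=\frac{d-1}{4}.$$

The theorem follows from Propositions 4–7 and 10 below.

### C. Preliminaries

Integrals over $U$ use the normalized Haar measure. We write $|\cdot|$ for a norm at fixed $U$ and $\|\cdot\|$ for the $L^2$ norm over $U$. Inner products are antilinear in the first argument.

For the lower bounds, fix a smooth real function $f$ supported in $\mathcal U$ with $\int f^2=1$. We bound the average loss $\bar L=\int f^2L$, whose terms are $\bar\ell_t=\int f^2\ell_t$. Implied constants may depend on $d$ and $f$, but not on $T$ or the protocol.

For anti-Hermitian $X$, put $(D_X\Psi)(U)=\frac{d}{ds}\Psi(e^{sX}U)|_{s=0}$. Extend this complex-linearly to all matrices $X$. Then $D_X$ obeys the Leibniz rule and commutes with constant operators. Moreover,
$$D_XU=XU,\qquad D_X^\dagger=D_{X^\dagger},\qquad [D_X,D_Y]=-D_{[X,Y]}.\tag{1}$$

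We will also use a weak *monitor*. For $0<\epsilon<1$, let
$$K=I-\epsilon Q,\qquad\mu=2\epsilon-\epsilon^2 .$$
After each evolution, the monitor measures the plant with the operators $\{K,\sqrt\mu\,Q\}$. The second outcome is an *alarm*, which stops the protocol. Let $L'(U)$ be the expected loss until the protocol stops. The probability of an alarm is $\mu L'(U)$, so in particular $L'(U)\le1/\mu$.

**Lemma 2.** For every protocol and every $U$, we have $L'(U)\le(1-\epsilon/2)^{-2}L(U)$.

**Proof.** Dilate the controller's operations to isometries. Let $\Gamma_t$ be the state vector just after the $t$-th evolution without the monitor. Let $\Gamma'_t$ be the corresponding unnormalized no-alarm vector with the monitor. Then
$$\langle\Gamma_{t+1},\Gamma'_{t+1}\rangle=\langle\Gamma_t,K\Gamma'_t\rangle=\langle\Gamma_t,\Gamma'_t\rangle-\epsilon\langle Q\Gamma_t,Q\Gamma'_t\rangle .$$
Summing over $t$ and using the Cauchy–Schwarz inequality gives $1-\mathrm{Re}\langle\Gamma_T,K\Gamma'_T\rangle\le\epsilon\sqrt{LL'}$. Hence
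$$\mu L'=1-|K\Gamma_T'|^2\le2(1-|K\Gamma'_T|)\le2\epsilon\sqrt{LL'},$$
which is the claim. $\square$

**Lemma 3.** Consider a protocol in $\mathrm X\in\{\mathrm M,\mathrm C\}$ that begins with a reset and runs for at least one round. Suppose that, for every $U$, it stops with an alarm with probability at most $\alpha<1$ and has expected loss at most $A$ until it stops. Then $R_{\mathrm X}(T)\le A/(1-\alpha)$.

**Proof.** Start the protocol afresh after every alarm, until $T$ rounds have passed. The $k$-th attempt takes place with probability at most $\alpha^{k-1}$. $\square$

## IV. Real-time Information in Quantum MFC

### A. Control without real-time information

**Proposition 4.** $R_{\mathrm N}(T)=\Theta(T)$.

**Proof.** Clearly $R_{\mathrm N}(T)\le T$. Let $b$ be the largest eigenvalue of $\int f^2U^\dagger E_{00}U$. Then $b<1$, because $U^\dagger E_{00}U$ is not constant on any open set.

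The trace distance from $\rho_t$ to $E_{00}$ is at most $\sqrt{\ell_t}$, and $\mathcal E_{t+1}(E_{00})$ does not depend on $U$. Hence $1-\bar\ell_{t+1}\le b+\bar\ell_t^{1/2}$. Summing gives
$$(1-b)(T-1)\le\bar L+\sqrt{T\bar L}\le2\sqrt{T\bar L}.\qquad\square$$

### B. An asymptotically optimal MFC protocol

**Proposition 5.** $R_{\mathrm M}(T)\le(n+o(1))\ln T$.

**Proof.** Fix a small $\zeta>0$. The first stage is process tomography with a fixed informationally complete set of inputs and measurements. By Hoeffding's inequality and compactness, $O_\zeta(\ln\ln T)$ rounds suffice to find a unitary $\hat U$ with the following property. With probability at least $1-(\ln T)^{-2}$, some phase multiple $\tilde U$ of $U\hat U^\dagger$ is within $\zeta$ of $I$ in operator norm. Assume for now that this holds.

The second stage is a stochastic approximation scheme [18]. Identify $\mathbb C^n$ with the range of $Q$. The controller keeps a vector $z\in\mathbb C^n$ with $|z|\le2\zeta$ and prepares $\hat U^\dagger(|0\rangle+z)/\sqrt{1+|z|^2}$.

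Define $z_*\in\mathbb C^n$ by $\tilde U^\dagger|0\rangle\propto|0\rangle+z_*$. Then $|z_*|\le2\zeta$. Up to a phase, the state after the evolution is $\chi=\tilde U(|0\rangle+z)/\sqrt{1+|z|^2}$, and
$$Q\chi=\frac{Q\tilde U(z-z_*)}{\sqrt{1+|z|^2}} .$$
So the loss of the round is at most $|z-z_*|^2$.

The controller measures $\chi$ with the effects
$$4^{-n}(|0\rangle+w)(|0\rangle+w)^\dagger,\qquad w\in\{\pm1,\pm i\}^n,$$
which sum to $I$. The outcome satisfies $|w|^2=n$ and
$$\mathbb E\,w=\langle\chi|0\rangle\,Q\chi=(I+O(\zeta))(z-z_*).$$
Thus there is a known $a=1+O(\zeta)$, with $a\ge1$, such that $a\,\mathrm{Re}\langle z-z_*,\mathbb Ew\rangle\ge|z-z_*|^2$.

Start from $z_1=0$, and let $z_{t+1}$ be the projection of $z_t-aw_t/t$ onto the ball $|z|\le2\zeta$. Then $e_t=\mathbb E|z_t-z_*|^2$ satisfies
$$e_{t+1}\le(1-2/t)e_t+a^2n/t^2 .$$
By induction, $e_t\le a^2n/(t-1)$ for $t\ge2$. The second stage therefore has loss at most $a^2n\ln T+O(1)$.

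To handle a failed first stage, monitor the second stage with $\epsilon=(\ln T)^{-2}$. Failure then contributes at most $(\ln T)^{-2}/\mu=O(1)$ to the expected loss. By Lemma 2, the total loss until stopping is at most $(a^2n+o(1))\ln T$. The alarm probability is at most $\mu$ times this, which is $o(1)$. Apply Lemma 3 and let $\zeta\to0$. $\square$

### C. The limit of all MFC protocols

**Proposition 6.** $R_{\mathrm M}(T)\ge n\ln T-O(\ln\ln T)$.

**Proof.** We may assume $\bar L\le n\ln T$. Put $\eta=1/\ln T$ and add the monitor with $\epsilon=\eta^2$. Let $\bar\ell'_t$ and $\bar L'$ be the averaged losses of the monitored protocol. Lemma 2 gives $\bar L'\le\bar L+o(1)$, so it suffices to bound $\bar L'$ from below.

Refine the instruments so that each outcome has one Kraus operator. Along a record $h=(h_1,\dots,h_t)$ without an alarm, the unnormalized plant state is
$$\Gamma_t=UA_h\Gamma_{t-1},\qquad\Gamma_0=|0\rangle,\qquad\sum_{h_t}A_h^\dagger A_h=K^2\le I .$$
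Fix $j\in\{1,\dots,n\}$ and put $B=E_{0j}$. With $\psi_t=\Gamma_t/|\Gamma_t|$, define
$$q_t=\langle\psi_t,Q\psi_t\rangle,\qquad\delta_t=\langle\psi_t,B\psi_t\rangle,\qquad\sigma_t=\sum_{s\le t}\delta_s .$$
We set $q_t=\delta_t=0$ where $\Gamma_t=0$. Direct calculation gives
$$|(B-\delta_t)\psi_t|^2=|\langle j|\psi_t\rangle|^2q_t\le q_t^2,\tag{2}$$
$$1-2q_t\le|(B^\dagger-\bar\delta_t)\psi_t|^2\le1.\tag{3}$$

*Step 1: $D_B\Gamma_t$ is close to $\sigma_t\Gamma_t$.* Let $y_t=D_B\Gamma_t-\sigma_t\Gamma_t$. We claim that, for almost every $U$,
$$\sum_h|y_t|^2\le16/\mu^2\qquad(t\le T).\tag{4}$$

By (1), $y_t=UA_hy_{t-1}+(B-\delta_t)\Gamma_t$, with $y_0=0$. We use the identity
$$|u+e|^2=|u|^2+2\,\mathrm{Re}\langle u+e,e\rangle-|e|^2.\tag{5}$$
Together with (2), it gives
$$|y_t|^2\le|A_hy_{t-1}|^2+2q_t|y_t||\Gamma_t|.\tag{6}$$

For each record, $\Gamma_t$ is a polynomial in the entries of $U$. So either it vanishes identically, in which case $y_t=0$, or it is nonzero almost everywhere. Fix $U$ outside the exceptional null sets.

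Regard $v_t=|y_t|/|\Gamma_t|$ as a random variable of the monitored run, and set $v_t=q_t=0$ in all rounds after an alarm. By (6), the process $v_t^2-2\sum_{s\le t}v_sq_s$ is a supermartingale starting at zero.

Put $Z=2\,\mathbb E\sum_{s\le T}v_sq_s$, which is finite. The mean of $v^2$ at any stopping time bounded by $T$ is at most $Z$. Hence $\Pr(\max_tv_t\ge a)\le Z/a^2$ for all $a>0$, and integration gives $\mathbb E\max_tv_t\le2\sqrt Z$.

The conditional probability of an alarm just after evolution $s$ is $\mu q_s$, and at most one alarm occurs. Therefore
$$\frac{\mu Z}{2}=\mathbb E\sum_sv_s\mathbf 1\{\text{alarm at }s\}\le\mathbb E\max_tv_t\le2\sqrt Z .$$
Thus $Z\le16/\mu^2$. Since $\sum_h|y_t|^2=\mathbb Ev_t^2\le Z$, this proves (4).

*Step 2: an information inequality.* Let $\Psi_t=f\Gamma_t$. For the rest of this proof, $L^2$ norms and inner products include the sum over records. Put $p_t=\|B\Psi_t\|^2$. By (4),
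$$\|D_B\Psi_t-\sigma_t\Psi_t\|\le z:=\|D_Bf\|+4/\mu.\tag{7}$$

Define $x_t=D_{B^\dagger}\Psi_t-\bar\sigma_t\Psi_t$ and $\Phi_t=\|x_t\|^2$. Then
$$x_t=UA_hx_{t-1}+e_t,\qquad e_t=(B^\dagger-\bar\delta_t)\Psi_t .$$
Since $\|\Psi_t\|^2\ge1-\mu\bar L'$, inequality (3) gives
$$1-\mu\bar L'-2\bar\ell'_t\le\|e_t\|^2\le1 .$$

Integration by parts gives $\langle D_{B^\dagger}\Psi_t,B^\dagger\Psi_t\rangle=\langle B\Psi_t,D_B\Psi_t\rangle$. Also $\langle\bar\sigma_t\Psi_t,B^\dagger\Psi_t\rangle=\langle B\Psi_t,\sigma_t\Psi_t\rangle$. Hence
$$\langle x_t,e_t\rangle=\langle B\Psi_t,D_B\Psi_t-\sigma_t\Psi_t\rangle-\langle x_t,\bar\delta_t\Psi_t\rangle .$$
We have $|\delta_t|\le|B\psi_t|$. So (5) and (7) yield
$$\Phi_t-\Phi_{t-1}\le2\sqrt{p_t}\,\big(z+\sqrt{\Phi_t}\big)-1+\mu\bar L'+2\bar\ell'_t.\tag{8}$$

*Step 3: summation.* Let $\theta=\mu\bar L'=O(\eta)$, and put
$$\Theta_t=\Phi_t+z^2/\eta+2\sum_{s>t}\bar\ell_s' .$$
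Since $(z+\sqrt{\Phi_t})^2\le(1+\eta)(\Phi_t+z^2/\eta)$, inequality (8) implies
$$\Theta_t-\Theta_{t-1}\le2\sqrt{(1+\eta)p_t\Theta_t}-(1-\theta)\le\frac{(1+\eta)p_t\Theta_t}{1-\theta}.\tag{9}$$

For large $T$ we have $\Theta_0=O(\ln^5T)$ and $\Theta_t\ge\eta^{-2}$. Also $\sqrt{\Phi_t}\le\sqrt{\Phi_{t-1}}+1$, so $\Theta_t\le(1+\eta)^2\Theta_{t-1}$. The second bound in (9) therefore gives
$$\ln(\Theta_t/\Theta_{t-1})\le(1+O(\eta))p_t .$$
Let $P=\sum_tp_t$, which is $O(\ln T)$, and let $\Theta_*=\max_t\Theta_t$. Summing up to the time of the maximum gives
$$P\ge\ln(\Theta_*/\Theta_0)-O(1).$$

Summing the first bound in (9) over all $t$ gives
$$(1-\theta)T\le\Theta_0+2\sqrt{(1+\eta)\Theta_*TP}.$$
Hence $\Theta_*=\Omega(T/\ln T)$, and $P\ge\ln T-O(\ln\ln T)$. Finally, $\bar L'$ is the sum of $P$ over $j=1,\dots,n$. $\square$

The restriction to MFC enters through (2). Given the record, the plant is in a pure state, so the left side of (2) is quadratic in the infidelity. If the plant is entangled with a memory, that quantity can be linear in the infidelity.

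## V. Quantum Memory in Quantum CFC

### A. The limit of all CFC protocols

**Proposition 7.** $R_{\mathrm C}(T)\ge\frac n4(\ln T-\ln\ln T)-O(1)$.

**Proof.** Assume $\bar L\le n\ln T$. Dilate the controller's operations to isometries $C_t$. Let $\Psi_t(U)$ be $f(U)$ times the joint state vector after round $t$. Then $\Psi_t=UC_t\Psi_{t-1}$, so
$$D_X\Psi_t=UC_tD_X\Psi_{t-1}+X\Psi_t.\tag{10}$$

Fix $j\ge1$ and put $B=E_{0j}$, $p_t=\|B\Psi_t\|^2$ and $S_t=\sum_{s\le t}\sqrt{p_s}$. By (10),
$$\|D_B\Psi_t\|\le\|D_Bf\|+S_t .$$

Now let $Y=[B,B^\dagger]=E_{00}-E_{jj}$. Since $f$ is real, $\langle f,D_Yf\rangle=\frac12\int D_Y(f^2)=0$. By (1) and (10),
$$\|D_B\Psi_t\|^2-\|D_{B^\dagger}\Psi_t\|^2=\langle\Psi_t,D_Y\Psi_t\rangle=\sum_{s\le t}\langle\Psi_s,Y\Psi_s\rangle\ge t-2\bar L .$$
Combining the two displays gives $S_t^2\ge t-2\bar L-O(\sqrt t)$.

Hardy's inequality [19] states that $\sum_t(S_t/t)^2\le4\sum_tp_t$. Keeping only the terms with $t\ge\ln T$, we obtain
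$$4\sum_{t\le T}p_t\ge\sum_{\ln T\le t\le T}\frac{t-2\bar L-O(\sqrt t)}{t^2}\ge\ln T-\ln\ln T-O(1).$$
Summing over $j$ completes the proof. $\square$

### B. From a plan to a controller

Let $\Psi$ be a continuous function from $\mathrm U(d)$ to a finite-dimensional Hilbert space. Its *Gram operator* $\mathcal G(\Psi)$ is the positive operator on $L^2(\mathrm U(d))$ with kernel $\langle\Psi(U'),\Psi(U)\rangle$. It has finite rank and trace $\|\Psi\|^2$, and it is additive under direct sums. Two functions with the same Gram operator are related by a constant isometry, after enlarging the target space if necessary.

A *plan* is a sequence $\Pi_0,\dots,\Pi_T$ of such functions with the following properties:

* $|\Pi_0(U)|=1$ for every $U$;
* for $t\ge1$, $\Pi_t$ takes values in $\mathbb C^d\otimes\mathcal M_t$, where $\mathcal M_t$ is a memory space;
* $\|\Pi_T\|\le1$.

The cost and the defect of a plan are
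$$L_{\rm p}=\sum_{t\ge1}\|Q\Pi_t\|^2,\qquad\Delta=\sum_{t\ge1}\big\|\mathcal G(U^\dagger\Pi_t)-\mathcal G(\Pi_{t-1})\big\|_1 ,$$
where $\|\cdot\|_1$ is the trace norm.

**Lemma 8.** For every plan and every $0<\epsilon<1$, there is a CFC protocol with alarms, started from the memory state $\Pi_0(U)$, whose Haar-averaged loss $L'$ and alarm probability $\alpha$ satisfy
$$L'\le\frac\alpha\mu\le\frac{L_{\rm p}}{(1-\epsilon/2)^2}+\frac{4\Delta}{\mu}.$$

**Proof.** Split the $t$-th difference in $\Delta$ into its positive and negative parts, and write it as $\mathcal G(S_t)-\mathcal G(N_t)$. Then $\sum_t\|N_t\|^2\le\Delta$. Since the two sides have the same Gram operator, there is a constant isometry $C_t$ with
$$C_t(\Pi_{t-1}\oplus S_t)=U^\dagger\Pi_t\oplus N_t .$$

In round $t$ the controller embeds its state in the first summand and applies $C_t$. It raises an alarm if the result is found in the second summand. Otherwise the plant evolves, and the monitor is applied.

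Let $\Gamma_t$ be the no-alarm vector just after evolution $t$. Put $\tilde\Gamma_t=K\Gamma_t$ and $\tilde\Gamma_0=\Pi_0$, and write $C_t(\tilde\Gamma_{t-1}\oplus0)=U^\dagger\Gamma_t\oplus F_t$. Then
$$\alpha=1-\|\tilde\Gamma_T\|^2=\mu L'+\sum_t\|F_t\|^2 ,$$
and
$$\langle\Pi_{t-1},\tilde\Gamma_{t-1}\rangle=\langle\Pi_t,\tilde\Gamma_t\rangle+\epsilon\langle Q\Pi_t,Q\Gamma_t\rangle+\langle N_t,F_t\rangle .$$
Summing over $t$ and using the Cauchy–Schwarz inequality gives
$$\alpha\le2\big(1-\mathrm{Re}\langle\Pi_T,\tilde\Gamma_T\rangle\big)\le2\sqrt{\epsilon^2L_{\rm p}/\mu+\Delta}\,\sqrt\alpha .$$
Hence $\alpha\le4\epsilon^2L_{\rm p}/\mu+4\Delta$, which is the claim. $\square$

### C. An asymptotically optimal CFC protocol

Let $(\pi_\nu,\mathcal V_\nu)$ be the irreducible representation of $\mathrm U(d)$ with highest weight $\nu=(m;r)=(m,r_1,\dots,r_n)$. Write $|r|=\sum_ir_i$, and let $\mathbf e_i$ be the $i$-th coordinate vector.

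We use the branching rule [20]. Under the subgroup $\mathrm U(n)$ fixing $|0\rangle$, the space $\mathcal V_\nu$ splits without multiplicity into the irreducible representations $\mathcal W_\beta$ with
$$m\ge\beta_1\ge r_1\ge\beta_2\ge\dots\ge\beta_n\ge r_n .$$
On $\mathcal W_\beta$, the generator $E_{00}$ acts as $m+|r|-|\beta|$.

For a positive operator $\rho$ on $\mathcal V_\nu$, let $[\rho]$ be the operator with kernel $\mathrm{Tr}\big(\rho\,\pi_\nu(U)\pi_\nu(U')^\dagger\big)$. It is positive and has trace $\mathrm{Tr}\rho$. Define
$$\tau_0(m;r)=[\text{maximally mixed state on }\mathcal W_r],$$
$$\tau_i(m;r)=[\text{maximally mixed state on }\mathcal W_{r+\mathbf e_i}],\qquad i=1,\dots,n .$$

The next lemma is the quantum form of Example 1. The numbers $u_i/\sqrt m$ and $v_i/\sqrt m$ are the error amplitudes entering and leaving a round.

**Lemma 9.** For each $c\in(\frac14,1)$ there is $\eta_0>0$ with the following property. Suppose that

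* $m\ge1/\eta_0$, $\ r_n\ge1$ and $|r|\le\eta_0m$;
* $r_i-r_{i+1}\ge1/\eta_0$ for $i<n$;
* $u_i,v_i>0$, and all $u_i^2$ and $v_i^2$ are within $\eta_0$ of $c$.

Then there is a function $\Pi$ with $\|Q\Pi\|^2=\sum_iv_i^2/m$ and
$$\mathcal G(U^\dagger\Pi)=\tau_0(m-1;r)+\sum_i\frac{u_i^2}{m}\,\tau_i(m;r-\mathbf e_i),$$
$$\mathcal G(\Pi)=\Big(1+\sum_i\frac{u_i^2-v_i^2}{m}\Big)\tau_0(m;r)+\sum_i\frac{v_i^2}{m}\,\tau_i(m;r).$$

The proof is in Appendix A.

**Proposition 10.** $R_{\mathrm C}(T)\le(\frac n4+o(1))\ln T$.

**Proof.** Fix $c\in(\frac14,1)$ and put $\Lambda=\ln T$. We index the plan by $t=t_0,\dots,t_0+T$. Its parameters are
$$t_0=\lceil\Lambda^{0.9}\rceil,\qquad\gamma_t=\frac ct,\qquad s_{t_0}=\Lambda^{0.6},\qquad s_{t+1}=s_t+\gamma_t,$$
$$r^0=\lceil\Lambda^{0.7}\rceil\,(n,n-1,\dots,1).$$
Let $P_t$ be the law of $r^0$ plus a vector of independent Poisson variables with mean $s_t$. Let
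$$\mathcal D_t=\{r\in\mathbb Z^n:\ |r_i-r_i^0-s_t|\le\Lambda^{0.55}\text{ for all }i\},$$
and abbreviate $\tau_i^t(r)=\tau_i(t-|r|;r)$.

*The plan.* For $t>t_0$ and $r\in\mathcal D_t$, set $m=t-|r|$ and $a=(1-n\gamma_{t-1})P_{t-1}(r)$. Choose
$$u_i^2=\frac{m\gamma_{t-1}P_{t-1}(r-\mathbf e_i)}{a},\qquad v_i^2=\frac{m\gamma_tP_t(r)}{a}.$$

As $T\to\infty$, the following hold uniformly in $t$ and $r$. The gaps $r_i-r_{i+1}$ tend to infinity. We have $|r|/t\to0$, because $s_t\le\Lambda^{0.6}+\ln t$. Moreover,
$$\frac{P_{t-1}(r-\mathbf e_i)}{P_{t-1}(r)}=\frac{r_i-r_i^0}{s_{t-1}}\to1,\qquad\frac{P_t(r)}{P_{t-1}(r)}=1+O(\gamma_{t-1})\to1 .$$
So $u_i^2,v_i^2\to c$, and Lemma 9 applies for large $T$.

Multiply the function given by Lemma 9 by $\sqrt a$, and let $\Pi_t$ be the direct sum over $r\in\mathcal D_t$. Define the probability distribution
$$\tilde P_t(r)=(1-n\gamma_{t-1})P_{t-1}(r)+\gamma_{t-1}\sum_iP_{t-1}(r-\mathbf e_i).$$
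Then
$$\mathcal G(U^\dagger\Pi_t)=\sum_{r\in\mathcal D_t}\Big[(1-n\gamma_{t-1})P_{t-1}(r)\tau_0^{t-1}(r)+\gamma_{t-1}\sum_iP_{t-1}(r-\mathbf e_i)\tau_i^{t-1}(r-\mathbf e_i)\Big],\tag{11}$$
$$\mathcal G(\Pi_t)=\sum_{r\in\mathcal D_t}\Big[\big(\tilde P_t(r)-n\gamma_tP_t(r)\big)\tau_0^t(r)+\gamma_tP_t(r)\sum_i\tau_i^t(r)\Big].\tag{12}$$
In particular $\|\Pi_t\|\le1$, and $L_{\rm p}\le\sum_{t>t_0}n\gamma_t\le nc\Lambda$.

For the initial function, let $J_r$ be the projector onto $\mathcal W_r$, and take
$$\Pi_{t_0}(U)=\bigoplus_{r\in\mathcal D_{t_0}}\Big(\frac{P_{t_0}(r)}{P_{t_0}(\mathcal D_{t_0})\dim\mathcal W_r}\Big)^{1/2}J_r\,\pi_{(t_0-|r|;\,r)}(U).$$
This is a unit vector in the Hilbert–Schmidt norm for every $U$. Appendix B shows that the resulting plan has defect $\Delta=O(\Lambda^{-0.9})$.

*Preparing the initial memory state.* Each weight $(t_0-|r|;r)$ above is a partition of $t_0$, so its representation occurs in $(\mathbb C^d)^{\otimes t_0}$. Up to a constant isometry, $\Pi_{t_0}(U)=AU^{\otimes t_0}$ for a constant operator $A$. As a vector, this is obtained by applying $I\otimes(U^{\mathsf T})^{\otimes t_0}$ to a fixed state.

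The channel of $\bar U$ can be implemented exactly and deterministically with $d-1$ uses of $U$ [21]. The channel of $U^{-1}$ can be implemented exactly and deterministically with $O(d^2)$ uses [22]. Composing these circuits implements $U^{\mathsf T}=\bar U^{-1}$. The controller runs them by swapping memory registers through the plant. Thus $\Pi_{t_0}(U)$ is prepared, up to an irrelevant global phase, in $O(t_0)$ rounds and at a loss of $O(t_0)=o(\Lambda)$.

*Conclusion.* Apply Lemma 8 with $\epsilon=\Lambda^{-3/2}$. The Haar-averaged loss, including the preparation, is at most $nc\Lambda+o(\Lambda)$. The averaged alarm probability is $o(1)$.

To obtain these bounds for every $U$, draw a Haar-random unitary $V$ once per attempt and apply it before each evolution. This replaces $U$ by the Haar-distributed $UV$. The loss and the alarm probability are polynomials in $V$ and $\bar V$, so a finite unitary design can replace the Haar distribution.

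Lemma 3 now gives $R_{\mathrm C}(T)\le(nc+o(1))\ln T$. Let $c\downarrow\frac14$. $\square$

## VI. Concluding Remarks

We have determined how well quantum feedback can hold a pure state under an unknown Hamiltonian. Controllers that keep nothing between rounds have linear regret. A classical record reduces the regret to $(d-1)\ln T$ to leading order, and no adaptive measurement scheme does better. A quantum memory reduces it to $\frac{d-1}{4}\ln T$, and no coherent controller does better. Neither constant depends on the size of the uncertainty set.

The analysis assumes a constant Hamiltonian, ideal operations and no decoherence. In the model of [12], decoherence changes the order of the regret. The coherent controller is specified through its Gram operators, and we have not bounded its gate complexity. The second-order terms, and the constants for lower-dimensional families of Hamiltonians, are not determined here.

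## Appendices

### Appendix A: Proof of Lemma 9

*Reduction to a matrix.* Let $\nu=(m;r)$, and let $\omega=F^\dagger F$ be a positive operator on $\mathcal V_\nu\otimes\mathbb C^d$. Put $F_av=F(v\otimes|a\rangle)$ and
$$\Pi(U)=\sum_{a=0}^n|a\rangle\otimes F_a\pi_\nu(U),$$
with the Hilbert–Schmidt norm on the second factor. Then
$$\mathcal G(\Pi)=[\mathrm{Tr}_{\mathbb C^d}\,\omega],\qquad\|Q\Pi\|^2=\mathrm{Tr}\big(\omega(I\otimes Q)\big).$$

The components of $U^\dagger\Pi(U)$ are those of $F(\pi_\nu(U)\otimes\bar U)$. By the Pieri rule [20], this tensor product representation is $\bigoplus_{a=0}^n\mathcal V_{\nu-\mathbf e_a}$, where coordinate $0$ of $\nu$ is $m$. Hence $\mathcal G(U^\dagger\Pi)=\sum_a[\omega_a]$, where $\omega_a$ is the compression of $\omega$ to $\mathcal V_{\nu-\mathbf e_a}$.

The representation $\mathcal W_r$ occurs $n+1$ times in the tensor product. Its multiplicity space has two orthonormal bases:

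* $o_0$ is the copy $\mathcal W_r\otimes|0\rangle$, and $o_i$ is the copy inside $\mathcal W_{r+\mathbf e_i}\otimes Q\mathbb C^d$;
* $g_a$ is the copy inside $\mathcal V_{\nu-\mathbf e_a}$, for $a=0,\dots,n$.

Take $\omega=Z\otimes I/\dim\mathcal W_r$, where $Z\ge0$ acts on the multiplicity space. The partial trace and the compressions of $\omega$ commute with $\mathrm U(n)$. By Schur's lemma,
$$\mathcal G(\Pi)=\sum_{a=0}^n\langle o_a,Zo_a\rangle\,\tau_a(m;r),\qquad\|Q\Pi\|^2=\sum_{i\ge1}\langle o_i,Zo_i\rangle,$$
$$\mathcal G(U^\dagger\Pi)=\langle g_0,Zg_0\rangle\,\tau_0(m-1;r)+\sum_{i\ge1}\langle g_i,Zg_i\rangle\,\tau_i(m;r-\mathbf e_i).$$
It therefore suffices to find $Z\ge0$ with
$$\langle g_0,Zg_0\rangle=1,\qquad\langle g_i,Zg_i\rangle=\frac{u_i^2}{m},\qquad\langle o_i,Zo_i\rangle=\frac{v_i^2}{m}\qquad(i\ge1).\tag{13}$$
The remaining coefficient $\langle o_0,Zo_0\rangle$ is then fixed by the trace.

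*The change of basis.* Consider the Hermitian operator $S=\sum_{a,b}\pi_\nu(E_{ab})\otimes E_{ab}$, where $\pi_\nu$ also denotes the Lie algebra representation. The quadratic Casimir operator acts on $\mathcal V_\nu$ as $c_\nu=\sum_a\nu_a(\nu_a+n-2a)$. On the tensor product it equals $c_\nu+d-2S$. It follows that
$$Sg_a=l_ag_a,\qquad l_a=\nu_a+n-a .$$

Next we compute $S$ in the basis $o_a$. The term with $a=b=0$ gives $\langle o_0,So_0\rangle=m$. The terms with $a,b\ge1$ form the analogous operator for $\mathrm U(n)$. The same eigenvalue formula therefore gives $\langle o_i,So_k\rangle=(l_i+1)\delta_{ik}$ for $i,k\ge1$. Choose phases so that $b_i=\langle o_i,So_0\rangle\ge0$. Then
$$\prod_{a=0}^n(x-l_a)=(x-m)\prod_{k\ge1}(x-l_k-1)-\sum_{i\ge1}b_i^2\prod_{k\ge1,\,k\ne i}(x-l_k-1).$$
Setting $x=l_i+1$ gives
$$b_i^2=(l_0-l_i-1)\prod_{k\ge1,\,k\ne i}\Big(1+\frac1{l_i-l_k}\Big)=m(1+o(1)).$$
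Here and below, $o(1)$ is uniform as $\eta_0\to0$.

The eigenvector $g_a$ is proportional to $o_0+\sum_ib_i(l_a-l_i-1)^{-1}o_i$. After normalization and a choice of signs,
$$\langle o_i,g_0\rangle=\frac{1+o(1)}{\sqrt m},\qquad\langle o_i,g_k\rangle=\delta_{ik}+o(1)\qquad(i,k\ge1).\tag{14}$$

*Choice of $Z$.* Let $\chi_1,\dots,\chi_n\in\{\pm1\}$ be independent random signs with means $\theta_1,\dots,\theta_n\in[-1,1]$. Put
$$\xi=g_0+m^{-1/2}\sum_k\chi_ku_kg_k,\qquad Z=\mathbb E\,\xi\xi^\dagger .$$
The first two conditions in (13) hold for every $\theta$. By (14),
$$m\langle o_i,Zo_i\rangle-v_i^2=1+2\theta_i\sqrt c+o(1).$$
The left side is continuous in $\theta$. For small $\eta_0$ it is positive when $\theta_i=1$. It is negative when $\theta_i=-1$, **because $c>\frac14$**.

The Poincaré–Miranda theorem [23] states that $n$ continuous functions on a cube in $\mathbb R^n$ have a common zero if the $i$-th function has opposite signs on the $i$-th pair of opposite faces. This gives the last condition in (13). $\square$

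### Appendix B: The defect of the plan

We have $s_t\le2\Lambda$ throughout the plan, for large $T$. By the Chernoff bound for Poisson variables,
$$P_t\big(|r_i-r_i^0-s_t|\ge\Lambda^{0.55}-2\text{ for some }i\big)\le\vartheta:=e^{-\Omega(\Lambda^{0.1})}.$$
Each $\tau_i^t(r)$ has trace norm one. For $t>t_0$, compare (11) at time $t+1$ with (12) at time $t$.

The coefficients of the $\tau_0^t(r)$ differ in total by at most
$$\|\tilde P_t-P_t\|_1+P_t(\mathcal D_t\triangle\mathcal D_{t+1}).$$
Both $\tilde P_t$ and $P_t$ are convolutions of $P_{t-1}$ with an increment law, and the two increment laws differ by $O(\gamma_{t-1}^2)$ in $\ell^1$. So the first terms sum to $O(1/t_0)$.

Since $s_t$ increases, each $r$ belongs to $\mathcal D_t\triangle\mathcal D_{t+1}$ for at most two values of $t$. At those times $P_t(r)\le\vartheta$. Only $O(\Lambda^n)$ vectors $r$ ever occur, so the second terms sum to $O(\Lambda^n\vartheta)$.

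For $i\ge1$, the coefficients of $\tau_i^t(r)$ differ by
$$\gamma_tP_t(r)\,\big|\mathbf 1_{\mathcal D_{t+1}}(r+\mathbf e_i)-\mathbf 1_{\mathcal D_t}(r)\big| .$$
This vanishes outside the tail event above. Summing over $r$, $i$ and $t$ gives $O(\Lambda\vartheta)$.

Finally,
$$\mathcal G(\Pi_{t_0})=\sum_{r\in\mathcal D_{t_0}}\frac{P_{t_0}(r)}{P_{t_0}(\mathcal D_{t_0})}\,\tau_0^{t_0}(r),$$
so the first step contributes $O(\gamma_{t_0}+\vartheta)$. Altogether,
$$\Delta=O(1/t_0+\Lambda^n\vartheta)=O(\Lambda^{-0.9}).\qquad\square$$

## References

[1] T. L. Lai, "Asymptotically efficient adaptive control in stochastic regression models," *Adv. Appl. Math.* 7, 1986.

[2] L. Guo, "Convergence and logarithm laws of self-tuning regulators," *Automatica* 31, 1995.

[3] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control*, Cambridge University Press, 2010.

[4] S. Lloyd, "Coherent quantum feedback," *Phys. Rev. A* 62, 022108, 2000.

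[5] B. Qi, D. Dong, C. Chen, L. Liu and Z. Xi, "Real-time information, uncertainty and quantum feedback control," arXiv:1409.2933.

[6] K. Jacobs, X. Wang and H. M. Wiseman, "Coherent feedback that beats all measurement-based feedback protocols," arXiv:1211.1724.

[7] N. Yamamoto, "Coherent versus measurement feedback: Linear systems theory for quantum information," *Phys. Rev. X* 4, 041029, 2014.

[8] A. Harwood, M. Brunelli and A. Serafini, "Unified collision model of coherent and measurement-based quantum feedback," arXiv:2204.00479.

[9] L. S. V. Santos and S. Nimmrichter, "Genuine advantages of coherent feedback-control in quantum metrology," arXiv:2612.04655.

[10] J. Lumbreras, M. Terekhov and M. Tomamichel, "Learning pure quantum states (almost) without regret," arXiv:2406.18370.

[11] J. Lumbreras and M. Tomamichel, "Learning pure quantum states in any dimension (almost) without regret," arXiv:2605.09019.

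[12] D. Yuan and G. Shi, "Decoherence turns logarithmic regret into square-root regret in online quantum control," arXiv:2612.36079.

[13] T. Odake, S. Yoshida and M. Murao, "Analytical lower bound on query complexity for transformations of unknown unitary operations," arXiv:2405.07625.

[14] R. D. Gill and B. Y. Levit, "Applications of the van Trees inequality: a Bayesian Cramér–Rao bound," *Bernoulli* 1, 1995.

[15] H. Barnum, M. Saks and M. Szegedy, "Quantum query complexity and semi-definite programming," *Proc. IEEE Conf. Computational Complexity*, 2003.

[16] A. Belovs and D. Yolcu, "One-way ticket to Las Vegas and the quantum adversary," arXiv:2301.02003.

[17] K. Chen, N. Yu and Z. Zhang, "Approximation does not help in quantum unitary time-reversal," arXiv:2507.05736.

[18] H. Robbins and S. Monro, "A stochastic approximation method," *Ann. Math. Statist.* 22, 1951.

[19] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, Cambridge University Press, 1952.

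[20] R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.

[21] J. Miyazaki, A. Soeda and M. Murao, "Complex conjugation supermap of unitary quantum maps and its universal implementation protocol," arXiv:1706.03481.

[22] Y.-A. Chen, Y. Mo, Y. Liu, L. Zhang and X. Wang, "Quantum algorithm for reversing unknown unitary evolutions," arXiv:2403.04704, Theorem 1.

[23] W. Kulpa, "The Poincaré–Miranda theorem," *Amer. Math. Monthly* 104, 1997.
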